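\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newenvironment{pf}[1]{\par\noindent{\it Proof of #1.}~}{\hfill$\Box$\par\medskip}

\title{\large\bf A short proof of the quadratic relations of the\\
deformed $W$-superalgebra ${\cal W}_{q,t}\bigl(A(M,N)\bigr)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kojima's quadratic relations for the deformed
$W$-superalgebra ${\cal W}_{q,t}\bigl(A(M,N)\bigr)$, for every Dynkin diagram.
We write the product of two $W$-currents as an explicit scalar function times
a symmetric function evaluated on two geometric progressions.
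The poles come from the scalar function, and the residues are found by
permuting the arguments of the symmetric one.
No induction on the currents is needed.
\end{abstract}

\section{Introduction}
\label{Section1}

The deformed Virasoro algebra \cite{SKAO} and the deformed $W$-algebra of type
$\mathfrak{sl}(N)$ \cite{AKOS,FF} are generated by currents $T_i(z)$ which obey
quadratic relations. For $\mathfrak{sl}(N)$, the relation between $T_i$ and $T_j$
was first computed directly for $i\le 2$. Odake \cite{Odake} obtained the general
relation by fusion and induction on $i$.
Starting from a construction of Ding and Feigin \cite{DF}, Kojima carried this
method over to the superalgebra $A(1,0)$ in \cite{Kojima1} and to $A(M,N)$ in
\cite{Kojima2}. For the larger family of deformed corner vertex operator
algebras, relations of the same kind are proposed and partly proved in
\cite{HMNW}. An elliptic version, also based on fusion relations, is given in
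\cite{CSW1}.

The aim of this paper is a simpler proof of the main theorem of
\cite{Kojima2} (Theorem 4.1 there). The original proof begins with case-by-case
lists of the fusion and exchange relations of the summands of $T_i(z)$.
Its induction step multiplies the relation for $(i,j)$ by a third current and
follows each term through a singular limit.
We replace all of this by one factorization,
\begin{equation}
f_{i,j}\Bigl(\frac{z_2}{z_1}\Bigr)T_i(z_1)T_j(z_2)
=d_i\,d_j\,W_{i,j}\Bigl(\frac{z_2}{z_1}\Bigr)\,
P_{i+j}\bigl(X_i(z_1),X_j(z_2)\bigr).
\label{intro}
\end{equation}
Here $X_i(z)=(x^{1-i}z,x^{3-i}z,\ldots,x^{i-1}z)$ is a string of $i$ points,
the $d_i$ are constants, and $W_{i,j}$ is a product of $2i$ linear fractional
functions. The function $P_n$ is a normalized product of $n$ copies of $T_1$.
It is symmetric, and for this reason it stays regular when the two strings
overlap. At a pole of $W_{i,j}$, the strings $X_i$ and $X_j$ can be regrouped into
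their intersection and their union, which are strings of lengths $i-k$ and $j+k$.
The value of $P_{i+j}$ does not change, so a second application of (\ref{intro})
identifies the residue with a multiple of $T_{i-k}T_{j+k}$.

The symmetric function itself is not new. Products of the basic current, dressed
with structure functions, underlie the local integrals of motion in \cite{KS}.
Cancellation of diagonal poles by symmetry and specialization to strings are
standard tools for Feigin--Odesskii shuffle algebras \cite{FHHSY}.
Applied to correlation functions of $T_1$, they give the tableau formulae for
Macdonald and super Macdonald polynomials \cite{FHSSY,CSW2}.
The higher currents are recovered from the basic one in \cite{Kojima2,HMNW}.
The closest work in spirit is that of Negu\c{t} \cite{Negut}, who treats the
relations of type $\mathfrak{gl}(N)$ inside the double shuffle algebra.
Our contribution is to deduce the relations from (\ref{intro}), using only the
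definition of the currents and elementary algebra.

The plan of the paper is the following.
Section \ref{Section2} fixes the notation and the data attached to a Dynkin
diagram. Section \ref{Section3} recalls the vertex operators of \cite{Kojima2} and
computes their contractions. Section \ref{Section4} states and proves the
quadratic relations. Section \ref{Section5} contains closing remarks.

\section{Preliminaries}
\label{Section2}

As in \cite{Kojima2}, the parameters are a real number $r>1$ and a complex number
$x$ with $0<|x|<1$. Powers of $x$ are taken with a fixed value of $\log x$.

\subsection{Notation}

Let $[\alpha]_x=(x^\alpha-x^{-\alpha})/(x-x^{-1})$ and
$\delta(z)=\sum_{m\in\Z}z^m$. We put
\[
\rho(u)=\frac{x^r-x^{-r}u}{u-1},\qquad
\rho_l=\rho(x^{2l})=\frac{[r-l]_x}{[l]_x}\quad(l\in\Z,\ l\ne0),\qquad
\rho_0=x^r-x^{-r}.
\]
Thus $\rho_0$ is the residue of $\rho$ at $u=1$.
The functions $\Delta_n$ and the constants $c$, $d_n$ of \cite{Kojima2} all
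factor in terms of $\rho$:
\begin{gather}
\Delta_n(u)=\frac{(1-x^{2r-n}u)(1-x^{-2r+n}u)}{(1-x^nu)(1-x^{-n}u)}
=\rho(x^nu)\,\rho(x^n/u),
\label{Delta}\\
c=[r]_x[r-1]_x(x-x^{-1})=\rho_0\rho_1,\qquad
d_n=\prod_{l=1}^n\frac{[r-l]_x}{[l]_x}=\rho_1\rho_2\cdots\rho_n.
\notag
\end{gather}
Empty products are equal to $1$.

Power series with constant term $1$ will be compared through their logarithms.
For an integer $m\ge1$, which we suppress from the notation, we write
\[
y^\alpha=x^{\alpha m},\qquad
\br{\alpha}=y^\alpha-y^{-\alpha},\qquad
\kappa=\br{r}\br{r-1},
\]
and we let $E(F)$ be the coefficient of $-u^m/m$ in $\log F(u)$.
For example, $E(\Delta_n)=\br{r}\br{r-n}$. Expanding both sides shows that
\begin{equation}
\br{\alpha}\br{\gamma-\beta}-\br{\beta}\br{\gamma-\alpha}
=\br{\gamma}\br{\alpha-\beta}.
\label{three}
\end{equation}

\subsection{Dynkin diagrams of $A(M,N)$}

Let $M+N\ge1$ and $L=M+N+1$. Since $A(M,N)$ and $A(N,M)$ have the same diagrams,
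we take $M\ge N\ge 0$. A Dynkin diagram $\Phi$ has simple roots
$\alpha_j=e_j-e_{j+1}$ $(1\le j\le L)$, where $e_1,\ldots,e_{L+1}$ is an ordering of
$\varepsilon_1,\ldots,\varepsilon_{M+1},\delta_1,\ldots,\delta_{N+1}$.
The fundamental reflection in $\alpha_j$ interchanges $e_j$ and $e_{j+1}$.
The root $\alpha_j$ is odd exactly when one of $e_j,e_{j+1}$ is an $\varepsilon$
and the other is a $\delta$.

The diagram enters the construction through a partition
$\{1,\ldots,L+1\}=I_+\sqcup I_-$. The indices $j$ and $j+1$ lie in different parts
exactly when $\alpha_j$ is odd, and the parts are named so that
$|I_+|\ge|I_-|$. We put
\[
\nu_k=\begin{cases}1&(k\in I_+),\\ r-1&(k\in I_-),\end{cases}\qquad
\sigma_j=\nu_1+\cdots+\nu_j,\qquad \sigma_0=0,\qquad a=\sigma_{L+1}.
\]
In the notation of \cite{Kojima2}, $I_+=\widehat I(\frac{1-r}{r})$,
$I_-=\widehat I(-\frac1r)$, $\sigma_j=D(0,j-1;\Phi)$ and $a=D(0,L;\Phi)$.

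By the rule just given, one part consists of the positions of the
$\varepsilon$'s and the other of the positions of the $\delta$'s.
Hence $|I_+|=M+1$, $|I_-|=N+1$, and
\begin{equation}
a=(N+1)r+M-N\qquad\text{for every diagram }\Phi.
\label{a}
\end{equation}

\section{Free field construction}
\label{Section3}

This section recalls the vertex operators $\Lambda_k(z)$ and derives the
contraction formula on which the rest of the paper is based.

\subsection{Vertex operators}

Let $C$ be the symmetric tridiagonal $L\times L$ matrix with entries
\[
C_{j,j}=-\frac{\br{\nu_j+\nu_{j+1}}}{\br{\nu_j}\br{\nu_{j+1}}},\qquad
C_{j-1,j}=C_{j,j-1}=\frac1{\br{\nu_j}}.
\]
We use bosons $b_j(\pm m)$ $(1\le j\le L,\ m\ge1)$ whose only nontrivial
commutators are
\[
[b_i(m),b_j(-m)]=\frac1m\,\frac{\br{1}\br{r-1}}{\br{r}}\,C_{i,j}.
\]
They act on the Fock space of polynomials in the $b_j(-m)$.
For $1\le k\le L+1$ set
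\begin{gather*}
\Lambda_k(z)=e^{\pi_k}
\no{\exp\Bigl(\sum_{j=1}^L\sum_{n\ne0}\mu_{k,j}(n)\,b_j(n)z^{-n}\Bigr)},\\
\mu_{k,j}(\pm m)=\pm\frac{\br{r}}{\br{a}}\,y^{\pm(r-\nu_1)}\eta^\pm_{k,j},\qquad
\eta^\pm_{k,j}=\begin{cases}-y^{\pm a}\br{\sigma_j}&(j<k),\\
\br{a-\sigma_j}&(j\ge k).\end{cases}
\end{gather*}
These are the operators of \cite[Section 3.1]{Kojima2}, written in terms of
$b_j(n)=s_j(n)a_j(n)$ and $\mu_{k,j}(n)=\lambda_{k,j}(n)/s_j(n)$.
The zero modes $\pi_k=\sum_j\lambda_{k,j}(0)a_j(0)$ commute with one another and
with all $b_j(n)$, so we treat them as arbitrary complex numbers.

Statements about rationality, poles and values of operators refer to their matrix
elements in the monomial basis. In this sense
$\no{\Lambda_{k_1}(w_1)\cdots\Lambda_{k_n}(w_n)}$ is a Laurent polynomial in
$w_1,\ldots,w_n$. It does not depend on the order of its factors.

The structure functions $f_{i,j}(u)=f_{j,i}(u)$, denoted by $f_{i,j}(u;a)$ in
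\cite{Kojima2}, are the power series with constant term $1$ and
\[
E(f_{i,j})=\kappa\,\frac{\br{i}\br{a-j}}{\br{1}\br{a}}\qquad(0\le i\le j).
\]
We also introduce $h(u)=f_{1,1}(u)/\Delta_2(u)$ and
\begin{equation}
\omega_{k,l}(u)=\begin{cases}
\rho(u)/\rho(x^2u)&(k<l),\\
\rho(1/u)/\rho(x^2/u)&(k>l),\\
1/\bigl(\rho(x^2u)\rho(x^2/u)\bigr)&(k=l\in I_+),\\
1&(k=l\in I_-).
\end{cases}
\label{omega}
\end{equation}
Note that $\omega_{k,l}(u)=\omega_{l,k}(1/u)$. The poles of $\omega_{k,l}$ are
simple and lie in $\{1,x^{2r-2},x^{2-2r}\}$.

\begin{prop}
\label{prop:3-1}
With $\omega_{k,l}$ expanded in powers of $z_2/z_1$, we have
\begin{equation}
h\Bigl(\frac{z_2}{z_1}\Bigr)\Lambda_k(z_1)\Lambda_l(z_2)
=\omega_{k,l}\Bigl(\frac{z_2}{z_1}\Bigr)\no{\Lambda_k(z_1)\Lambda_l(z_2)}
\qquad(1\le k,l\le L+1).
\label{contraction}
\end{equation}
\end{prop}
This is \cite[Proposition 4.3]{Kojima2} divided by $\Delta_2$.
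We include a proof to keep the paper self-contained.

\subsection{Proof of Proposition \ref{prop:3-1}}

Normal ordering gives
$\Lambda_k(z_1)\Lambda_l(z_2)=\varphi_{k,l}(z_2/z_1)\no{\Lambda_k(z_1)\Lambda_l(z_2)}$,
where
\[
E(\varphi_{k,l})=\frac{\kappa\br{1}}{\br{a}^2}
\sum_{i,j=1}^L\eta^+_{k,i}\,C_{i,j}\,\eta^-_{l,j}.
\]
The formula for $\eta^\pm_{k,j}$ gives $0$ at $j=0$ and $j=L+1$. So for every
$1\le i\le L$ the sum over $j$ equals
\[
\frac{v_{i-1}}{\br{\nu_i}}
-\frac{\br{\nu_i+\nu_{i+1}}}{\br{\nu_i}\br{\nu_{i+1}}}\,v_i
+\frac{v_{i+1}}{\br{\nu_{i+1}}}
\qquad\text{with }v_j=\eta^-_{l,j}.
\]
This expression vanishes for $v_j=y^{\pm\sigma_j}$, and hence for each of the two
branches $-y^{-a}\br{\sigma_j}$ and $\br{a-\sigma_j}$ of $\eta^-_{l,j}$.
The second branch minus the first is $\br{a}y^{-\sigma_j}$.
Therefore only $i=l-1$ and $i=l$ contribute, and
\[
E(\varphi_{k,l})=\frac{\kappa\br{1}}{\br{a}}\cdot
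\frac{\eta^+_{k,l-1}\,y^{-\sigma_l}-\eta^+_{k,l}\,y^{-\sigma_{l-1}}}{\br{\nu_l}}
=\frac{\kappa\br{1}}{\br{a}}\times
\begin{cases}
y^{-a}&(k<l),\\ y^{a}&(k>l),\\ -\br{a-\nu_l}/\br{\nu_l}&(k=l).
\end{cases}
\]
Now add $E(f_{1,1})=\kappa\br{a-1}/\br{a}$. For $k\ne l$ we use
$\br{a-1}+y^{\mp a}\br{1}=y^{\mp1}\br{a}$, and for $k=l$ the identity
(\ref{three}) gives $\kappa\br{\nu_l-1}/\br{\nu_l}$.
In the four cases of (\ref{omega}) we obtain
\[
E(f_{1,1}\varphi_{k,l})=\kappa y^{-1},\quad \kappa y,\quad 0,\quad \br{r}\br{r-2}.
\]
Thus $f_{1,1}\varphi_{k,l}$ equals $\Delta_1(u/x)$, $\Delta_1(xu)$, $1$,
$\Delta_2(u)$, respectively. By (\ref{Delta}), this is $\Delta_2\,\omega_{k,l}$ in
each case. \hfill$\Box$

\section{Quadratic relation}
\label{Section4}

We now define the higher $W$-currents and prove their relations.
Throughout this section $u=z_2/z_1$, and $z_1,z_2$ are nonzero.

\subsection{Quadratic relation}

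A word ${\bf k}=(k_1,\ldots,k_i)$ in the letters $1,\ldots,L+1$ is called
{\it admissible} if $k_1\le\cdots\le k_i$ and no letter of $I_+$ is repeated.
Let $m_l$ be the number of occurrences of the letter $l$ in ${\bf k}$.
The $W$-currents of \cite{Kojima2} are
\[
T_i(z)=\sum_{\substack{{\bf k}\ {\rm admissible}\\ {\rm of\ length}\ i}}
d_{\bf k}\,\Lambda_{\bf k}(z),\qquad
d_{\bf k}=\prod_{l\in I_-}d_{m_l},\qquad
\Lambda_{\bf k}(z)=\no{\prod_{s=1}^i\Lambda_{k_s}(x^{2s-i-1}z)}.
\]
In particular $T_0(z)=1$ and $T_1(z)=\sum_kg_k\Lambda_k(z)$, where $g_k=1$ for
$k\in I_+$ and $g_k=\rho_1$ for $k\in I_-$.

\begin{thm}[Kojima \cite{Kojima2}]
\label{thm:4-1}
For every Dynkin diagram of $A(M,N)$ and all $j\ge i\ge1$,
\begin{align}
&f_{i,j}\Bigl(\frac{z_2}{z_1}\Bigr)T_i(z_1)T_j(z_2)
-f_{j,i}\Bigl(\frac{z_1}{z_2}\Bigr)T_j(z_2)T_i(z_1)\notag\\
&\quad=c\sum_{k=1}^i\prod_{l=1}^{k-1}\Delta_1(x^{2l+1})
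\biggl(\delta\Bigl(\frac{x^{-j+i-2k}z_2}{z_1}\Bigr)
f_{i-k,j+k}(x^{j-i})\,T_{i-k}(x^kz_1)T_{j+k}(x^{-k}z_2)\notag\\
&\hspace{38mm}-\delta\Bigl(\frac{x^{j-i+2k}z_2}{z_1}\Bigr)
f_{i-k,j+k}(x^{-j+i})\,T_{i-k}(x^{-k}z_1)T_{j+k}(x^{k}z_2)\biggr).
\label{quadratic}
\end{align}
These relations are the same for all Dynkin diagrams of $A(M,N)$.
\end{thm}

As in \cite{Odake,Kojima2}, each product $f\,T\,T$ on the right-hand side stands
for the value of its analytic continuation on the support of the delta function.
The proof will show that these values are finite.

\subsection{Proof of Theorem \ref{thm:4-1}}

For $0\le i\le j$ we set
\begin{equation}
W_{i,j}(u)=\prod_{s=1}^i\Delta_{j+1}(x^{i+1-2s}u)
=\prod_{s=1}^i\rho(x^{j-i+2s}u)\,\rho(x^{j-i+2s}/u).
\label{W}
\end{equation}
The second form follows from (\ref{Delta}), after replacing $s$ by $i+1-s$ in the
first factor. It shows that $W_{i,j}(u)=W_{i,j}(1/u)$, and that $W_{i,j}$ is
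regular except for at most simple poles at the $2i$ distinct points
$\xi_k^{\pm1}$, where
\[
\xi_k=x^{j-i+2k}\qquad(1\le k\le i).
\]
Put $u_{s,t}=x^{i-j+2t-2s}u$. This is the $t$-th point of the string $X_j(z_2)$
divided by the $s$-th point of $X_i(z_1)$, where
$X_i(z)=(x^{2s-i-1}z)_{s=1}^i$. Define the rational function
\begin{equation}
F_{i,j}(z_1,z_2)=W_{i,j}(u)\sum_{{\bf k},{\bf l}}d_{\bf k}d_{\bf l}
\prod_{s=1}^i\prod_{t=1}^j\omega_{k_s,l_t}(u_{s,t})
\no{\Lambda_{\bf k}(z_1)\Lambda_{\bf l}(z_2)},
\label{F}
\end{equation}
where ${\bf k}$ and ${\bf l}$ run over the admissible words of lengths $i$ and $j$.

\begin{lem}
\label{lem:4-2}
{\rm (i)} The expansions of $F_{i,j}$ at $u=0$ and at $u=\infty$ are
$f_{i,j}(u)T_i(z_1)T_j(z_2)$ and $f_{j,i}(1/u)T_j(z_2)T_i(z_1)$, respectively.

\noindent
{\rm (ii)} The coefficients
$W_{i,j}(u)\prod_{s,t}\omega_{k_s,l_t}(u_{s,t})$ in {\rm(\ref{F})} have a common
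denominator which is independent of $r$ and has all its zeros in $x^{j-i+2\Z}$.
\end{lem}

\begin{pf}{Lemma \ref{lem:4-2}}
(i) By (\ref{three}) with $(\alpha,\beta,\gamma)=(r-1,j,a)$,
\[
E(f_{i,j}/W_{i,j})
=\frac{\br{r}\br{i}}{\br{1}}
\Bigl(\frac{\br{r-1}\br{a-j}}{\br{a}}-\br{r-1-j}\Bigr)
=\frac{\br{i}\br{j}}{\br{1}^2}\cdot\frac{\br{r}\br{1}\br{a-r+1}}{\br{a}}.
\]
The case $i=j=1$ shows that the last fraction is $E(h)$. Moreover
$\br{i}\br{j}/\br{1}^2=\sum_{s,t}y^{\pm(i-j+2t-2s)}$ for either sign. Hence
\[
f_{i,j}(u)=W_{i,j}(u)\prod_{s,t}h(u_{s,t}),\qquad
f_{j,i}(1/u)=W_{i,j}(1/u)\prod_{s,t}h(1/u_{s,t}).
\]
Now apply (\ref{contraction}) to each pair $(s,t)$. For the second product, use
also $W_{i,j}(1/u)=W_{i,j}(u)$ and $\omega_{l,k}(1/u)=\omega_{k,l}(u)$.

(ii) Fix $s$ and write $v_t=u_{s,t}$ for $0\le t\le j+1$, so that $v_{t+1}=x^2v_t$
and
\[
\Delta_{j+1}(x^{i+1-2s}u)=\rho(1/v_0)\,\rho(v_{j+1}).
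\]
Choose $0\le\alpha\le\beta\le j$ such that $l_t<k_s$ exactly for $t\le\alpha$, and
$l_t>k_s$ exactly for $t>\beta$. In these two ranges $\omega_{k_s,l_t}(v_t)$ equals
$\rho(1/v_t)/\rho(1/v_{t-1})$ and $\rho(v_t)/\rho(v_{t+1})$, respectively.
Both products telescope, and
\[
\Delta_{j+1}(x^{i+1-2s}u)\prod_{t=1}^j\omega_{k_s,l_t}(v_t)=
\begin{cases}
1&\text{if }k_s\in I_+\text{ and }\beta=\alpha+1,\\
\rho(1/v_\alpha)\,\rho(v_{\beta+1})&\text{otherwise}.
\end{cases}
\]
Thus $\prod_{s=1}^i\prod_{t=0}^{j+1}(1-u_{s,t})$ is a common denominator.
\end{pf}

We now introduce the symmetric function. Summing over {\it all} words of length
$n$, set
\[
P_n(w_1,\ldots,w_n)=\sum_{\bf k}p_{\bf k}(w)
\no{\Lambda_{k_1}(w_1)\cdots\Lambda_{k_n}(w_n)},\qquad
p_{\bf k}(w)=\prod_{s=1}^n\frac{g_{k_s}}{\rho_1}
\prod_{s<t}\omega_{k_s,k_t}\Bigl(\frac{w_t}{w_s}\Bigr).
\]
By (\ref{contraction}), this is the rational function with expansion
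$\rho_1^{-n}\prod_{s<t}h(w_t/w_s)\,T_1(w_1)\cdots T_1(w_n)$.

\begin{lem}
\label{lem:4-3}
$P_n$ is symmetric. If $r\notin\Z$, then $P_n$ is regular at every point of
$(\C^\times)^n$ at which all ratios $w_t/w_s$ lie in $x^{2\Z}$.
\end{lem}

\begin{pf}{Lemma \ref{lem:4-3}}
Since $\omega_{k,l}(u)=\omega_{l,k}(1/u)$, a summand is unchanged when the pairs
$(k_s,w_s)$ are permuted. So $P_n$ is symmetric. Consequently
\[
P_n\cdot\prod_{s<t}(w_s-w_t)\prod_{s\ne t}(w_s-x^{2r-2}w_t)
\]
is an antisymmetric Laurent polynomial, and is divisible by
$\prod_{s<t}(w_s-w_t)$. Hence $P_n$ can have poles only where
$w_s/w_t=x^{2r-2}$ for some $s\ne t$. For $r\notin\Z$ this number is not in
$x^{2\Z}$, as one sees from its absolute value.
\end{pf}

\begin{lem}
\label{lem:4-4}
If $r\notin\Z$ and $0\le i\le j$, then
\begin{equation}
F_{i,j}(z_1,z_2)=d_i\,d_j\,W_{i,j}(u)\,P_{i+j}\bigl(X_i(z_1),X_j(z_2)\bigr).
\label{factor}
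\end{equation}
\end{lem}

\begin{pf}{Lemma \ref{lem:4-4}}
We evaluate $p_{\bf k}$ on one string $X_n(z)$, where $w_t/w_s=x^{2(t-s)}$.
Since $r\notin\Z$, every factor is finite there, and no $\rho_l$ is zero.

If ${\bf k}$ is not admissible, then for some $s$ either $k_s>k_{s+1}$ or
$k_s=k_{s+1}\in I_+$. In both cases $\omega_{k_s,k_{s+1}}(x^2)=0$ by
(\ref{omega}), so $p_{\bf k}(X_n(z))=0$.

If ${\bf k}$ is admissible, a pair $s<t$ contributes $\rho_{t-s}/\rho_{t-s+1}$ when
$k_s<k_t$, and $1$ when $k_s=k_t$. We have
\[
\prod_{1\le s<t\le n}\frac{\rho_{t-s}}{\rho_{t-s+1}}
=\prod_{t=1}^n\frac{\rho_1}{\rho_t}=\frac{\rho_1^n}{d_n}.
\]
Dividing by the same product for each block of equal letters gives
\[
p_{\bf k}(X_n(z))=\rho_1^{-n}\prod_{l\in I_-}\rho_1^{m_l}\cdot
\frac{\rho_1^n}{d_n}\prod_{l\in I_-}\frac{d_{m_l}}{\rho_1^{m_l}}
=\frac{d_{\bf k}}{d_n}.
\]
For generic $u$, the coefficient of a concatenated word $({\bf k},{\bf l})$ in
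$P_{i+j}(X_i(z_1),X_j(z_2))$ is
\[
p_{\bf k}(X_i(z_1))\,p_{\bf l}(X_j(z_2))\prod_{s,t}\omega_{k_s,l_t}(u_{s,t}).
\]
Comparison with (\ref{F}) proves (\ref{factor}).
\end{pf}

It remains to compute the residues of the scalar factor. For a function $G(u)$
with at most a simple pole at $\xi\neq0$, write
${\cal R}_\xi G=\lim_{u\to\xi}(1-u/\xi)G(u)$. We abbreviate
$c_k=c\prod_{l=1}^{k-1}\Delta_1(x^{2l+1})$.

\begin{lem}
\label{lem:4-5}
For $1\le k\le i\le j$,
\[
d_i\,d_j\,{\cal R}_{\xi_k^{\pm1}}W_{i,j}
=\pm c_k\,d_{i-k}\,d_{j+k}\,W_{i-k,j+k}(x^{\pm(j-i)}).
\]
\end{lem}

\begin{pf}{Lemma \ref{lem:4-5}}
If $G(u)=G(1/u)$, then ${\cal R}_{1/\xi}G=-{\cal R}_\xi G$. So it suffices to treat
the upper sign. Write
$\rho[\alpha,\beta]=\prod_{l=\alpha}^\beta\rho_l$. Then $d_n=\rho[1,n]$.
Also $c_k=\rho[1-k,k]$, because $\Delta_1(x^{2l+1})=\rho_{l+1}\rho_{-l}$.
The singular factor in (\ref{W}) is $\rho(\xi_k/u)$, and
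${\cal R}_{\xi_k}\rho(\xi_k/u)=\rho_0$. Therefore
\begin{align*}
{\cal R}_{\xi_k}W_{i,j}&=\rho[j-i+k+1,\,j+k]\;\rho[1-k,\,i-k],\\
W_{i-k,j+k}(x^{j-i})&=\rho[j-i+k+1,\,j]\;\rho[k+1,\,i].
\end{align*}
The assertion is now the product of the two identities
\begin{align*}
\rho[1,j]\;\rho[j-i+k+1,\,j+k]&=\rho[1,j+k]\;\rho[j-i+k+1,\,j],\\
\rho[1,i]\;\rho[1-k,\,i-k]&=\rho[1-k,k]\;\rho[k+1,i]\;\rho[1,i-k].
\end{align*}
In each of them the two sides consist of the same factors.
\end{pf}

\begin{pf}{Theorem \ref{thm:4-1}}
Fix $z_1$. We claim that $F_{i,j}$, as a function of $u\in\C^\times$, is regular
except for at most simple poles at $\xi_k^{\pm1}$ $(1\le k\le i)$, and that
\begin{equation}
{\cal R}_{\xi_k^{\pm1}}F_{i,j}
=\pm c_k\,F_{i-k,j+k}(x^{\pm k}z_1,x^{\mp k}z_2)
\Big|_{z_2=\xi_k^{\pm1}z_1}.
\label{residue}
\end{equation}
The ratio of the arguments on the right is $x^{\pm(j-i)}$. The first part of the
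claim allows poles of $F_{i-k,j+k}$ only at the ratios $x^{\pm(j-i+2k+2s)}$ with
$s\ge1$, so it implies that the right-hand side is finite.

Suppose first that $r\notin\Z$. By Lemma \ref{lem:4-2} (ii), $F_{i,j}$ is regular
for $u\notin x^{j-i+2\Z}$. For $u\in x^{j-i+2\Z}$, the factor $P_{i+j}$ in
(\ref{factor}) is regular by Lemma \ref{lem:4-3}. So all poles of $F_{i,j}$ come
from $W_{i,j}$, which proves the first part of the claim.

At $z_2=\xi_k^{\pm1}z_1$, the strings $X_i(z_1)$ and $X_j(z_2)$ consist of the
points $x^{\pm(2s-i-1)}z_1$ with
\[
1\le s\le i\qquad\text{and}\qquad k+1\le s\le j+k,
\]
respectively. The strings $X_{i-k}(x^{\pm k}z_1)$ and $X_{j+k}(x^{\mp k}z_2)$
consist of those with
\[
k+1\le s\le i\qquad\text{and}\qquad 1\le s\le j+k.
\]
The two pairs of strings contain the same points with the same multiplicities.
By Lemma \ref{lem:4-3},
\[
P_{i+j}\bigl(X_i(z_1),X_j(z_2)\bigr)
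=P_{i+j}\bigl(X_{i-k}(x^{\pm k}z_1),X_{j+k}(x^{\mp k}z_2)\bigr).
\]
Multiply this equality by the one in Lemma \ref{lem:4-5}, and apply
(\ref{factor}) on both sides. The result is (\ref{residue}).

Integer values of $r$ follow by continuity. Keep $x$, $I_\pm$ and the $\pi_k$
fixed. A given matrix element of a normally ordered product in (\ref{F}) is a
Laurent polynomial of bounded degree whose coefficients are continuous in $r>1$.
By Lemma \ref{lem:4-2} (ii), the corresponding matrix element of
\[
G_{i,j}=F_{i,j}\prod_{k=1}^i(1-u/\xi_k)(1-u\xi_k)
\]
varies continuously in a fixed finite-dimensional space of rational functions.
For $r\notin\Z$ it lies in the closed subspace of Laurent polynomials, so it does
for every $r>1$. This is the first part of the claim. The two sides of
(\ref{residue}) are values of $G_{i,j}$ and $c_kG_{i-k,j+k}$ at fixed points,
divided by nonzero constants independent of $r$. They are thus continuous in $r$,
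and (\ref{residue}) holds for every $r>1$.

Finally, by partial fractions, $F_{i,j}$ is a Laurent polynomial in $u$ plus
$\sum_\xi({\cal R}_\xi F_{i,j})/(1-u/\xi)$, where $\xi$ runs over the
$\xi_k^{\pm1}$. The expansion of $1/(1-u/\xi)$ at $0$ minus its expansion at
$\infty$ is $\delta(u/\xi)$. By Lemma \ref{lem:4-2} (i), the left-hand side of
(\ref{quadratic}) is therefore $\sum_\xi\delta(u/\xi)\,{\cal R}_\xi F_{i,j}$.
By (\ref{residue}), this is the right-hand side.

The coefficients of (\ref{quadratic}) involve the diagram only through $a$, which
is the same for all diagrams by (\ref{a}).
\end{pf}

\section{Conclusion and Discussion}
\label{Section5}

We have derived the quadratic relations (\ref{quadratic}) for all $j\ge i\ge1$, all
Dynkin diagrams of $A(M,N)$, and the whole range $r>1$, $0<|x|<1$.
The factorization (\ref{factor}) also accounts for their shape.
All products $T_iT_j$ with the same value of $i+j$ are restrictions of one
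symmetric function, up to scalar factors. The supports of the delta functions and
the constants $c_k$ are read off from $d_id_jW_{i,j}$, in which neither $M$, $N$
nor the diagram appears.

Apart from the value (\ref{a}) of $a$, no property of the partition $I_+\sqcup I_-$
was used. In particular one may take $I_-=\emptyset$, and the same proof then gives
Odake's relations \cite{Odake} for $\mathfrak{sl}(L+1)$.
The symmetry argument of Lemma \ref{lem:4-3} is not special to type $A$, whereas
the telescoping in Lemmas \ref{lem:4-2} and \ref{lem:4-4} relies on the form
(\ref{omega}) of the contractions. We have not examined whether a factorization
like (\ref{factor}) holds for the other types.

\end{document}
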